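\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{\pm1\}}
\newcommand{\bn}{\{\pm1\}^n}
\newcommand{\D}{\mathrm{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bv}{\boldsymbol{v}}
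\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}

\title{Proper Agnostic Learning of Halfspaces from Sampled Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of De, Mossel, Nadimpalli, and Neeman that
halfspaces can be learned properly and agnostically under the uniform distribution
on $\bn$, with membership queries, in time $\poly(n)+2^{\poly(1/\eps)}$.
The proof examines a single sigmoid, chosen to maximize a penalized correlation with
the smoothed target. Its optimality conditions show that, outside a few coordinates,
its weight vector is nearly a weighted average of gradients of the smoothed target.
The learner therefore only has to search the span of a few coordinates and a few
sampled gradients. No critical index, passage to Gaussian space, or spectral analysis
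is needed, and the number of queries drops from $O(n\eps^{-28})$ to
$O(n\eps^{-14}+\eps^{-16})$.

We also recover the sample-based proper learner of the same authors, without boosting.
\end{abstract}

\section{Introduction}

A halfspace is a function $h:\bn\to\bits$ of the form $h(x)=\sign(w\cdot x-\theta)$,
where $\sign(0)=1$. We call $w$ its normal and write $\calH_n$ for the class of
halfspaces. Fitting a halfspace to data is easy when some halfspace fits perfectly.
The agnostic model~\cite{KSS94} drops this assumption and asks the learner to do almost
as well as the best halfspace, whatever the labels are. For a target $f:\bn\to[-1,1]$
and a uniform point $\bx\in\bn$, put
\[
  \corr_f(h):=\E[f(\bx)h(\bx)]\,,\qquad
  \err_f(h):=\frac{1-\corr_f(h)}2\,,\qquad
  \OPT_f:=\min_{h\in\calH_n}\err_f(h)\,.
\]
For Boolean $f$, the error is just $\Pr[f(\bx)\ne h(\bx)]$. A learner is \emph{proper}
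if it returns a halfspace.

Kalai, Klivans, Mansour, and Servedio~\cite{KKMS08} reached error $\OPT_f+\eps$ with an
improper learner running in time $n^{\poly(1/\eps)}$. Recently, De, Mossel, Nadimpalli,
and Neeman~\cite{DMNN26} showed that membership queries allow a proper learner whose
exponent of $n$ does not depend on $\eps$. They build a PCA matrix from random
restrictions of $f$, regularize a candidate halfspace with the critical index, project it
onto an eigenspace in Gaussian space, and return to the cube. The trip to Gaussian space
and back rests on a sharp comparison between two extensions of a regular halfspace.
This paper gives a proof that stays on the cube and uses none of these tools.

\subsection{Our Results}

\begin{theorem}[Learning with queries]\label{thm:main}
There is an algorithm that, given $\eps\in(0,1/2)$ and query access to
$f:\bn\to[-1,1]$, outputs $g\in\calH_n$ with $\err_f(g)\le\OPT_f+\eps$ with probability
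at least $4/5$. It makes $O(n\eps^{-14}+\eps^{-16})$ queries and runs in time
\[
  O(n^2\eps^{-14}+n\eps^{-30})+2^{O(\eps^{-14}\log(1/\eps))}\,.
\]
\end{theorem}

This implies \cite[Theorem~1]{DMNN26}, which has success probability $2/3$,
$O(n\eps^{-28})$ queries, and running time $O(n^3\eps^{-30})$ plus the same exponential
term. As there, time is measured in the real-RAM model. We quote only two results without
proof, both textbook facts used in the final exhaustive search: the VC bound, and the
description of the minimal faces of a polyhedron.

The second theorem of~\cite{DMNN26} follows quickly.

\begin{theorem}[Learning with samples]\label{thm:samples}
Let $\calD$ be a distribution on $\bn\times\bits$ with uniform first marginal, and let
$\eps\in(0,1/2)$. From $n^{O(\eps^{-2}\log(1/\eps))}\poly(1/\eps)$ independent examples,
one can find, with probability at least $2/3$, a halfspace whose error under $\calD$
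exceeds that of the best halfspace by at most $\eps$. The running time is
$n^{O(\eps^{-2}\log(1/\eps))}\poly(1/\eps)+2^{O(\eps^{-14}\log(1/\eps))}$.
\end{theorem}

\subsection{Overview of Theorem~\ref{thm:main}}

Halfspaces are noise stable, so we may replace $f$ by a smoothed version $F$ whose
gradient can be sampled with queries. We then need a low-dimensional space that contains
the normal of a nearly optimal halfspace. In~\cite{DMNN26}, an arbitrary halfspace is
moved into such a space in several stages. We instead pick an extremal candidate, which
turns out to be almost there already.

\paragraph{Why Gradients Suffice.}
As motivation only, suppose that $\bx$ is a standard Gaussian vector. Let $\psi=\tanh$,
and let $\ell(x)=w\cdot x-\theta$ maximize $\E[F\psi(\ell)]-\lambda\|w\|^2$.
Differentiating in $w$ and integrating by parts gives
\[
  2\lambda w=\E[\bx F\psi'(\ell)]=\E[\psi'(\ell)\nabla F]+w\E[F\psi''(\ell)]\,.
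\]
The number $\E[F\psi''(\ell)]$ is the second derivative of the objective in $\theta$, so it
is at most zero. Hence $\kappa w=\E[\psi'(\ell)\nabla F]$ for some $\kappa\ge2\lambda$.
Thus $w$ is an average of gradients with bounded weights, and it lies near the span of a
few random gradients.

\paragraph{Capping the Penalty.}
On the cube, integration by parts is accurate only in coordinates where $w_i$ is small,
and a good halfspace may need very large weights. One change deals with both problems: we
use the penalty $\lambda\sum_i\min\{w_i^2,1\}$. Every halfspace is close to a sigmoid
for which this penalty is small. Moreover, deleting a weight saves its share of the
penalty, and costs little correlation if the coordinate has little influence on $F$.
So the maximizer has small weights on all coordinates of low influence.

\paragraph{Putting Everything Together.}
The learner samples $m=O(\eps^{-14})$ noisy gradients, adds the $m$ coordinates on which
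they are largest, and runs empirical risk minimization in the span. The maximizer appears
only in the analysis and is never computed.

\subsection{Related Work}

\paragraph{Proper Agnostic Learning of Halfspaces.}
The closest work is~\cite{DMNN26}. From it we keep the plan of smoothing, setting aside a
head of influential coordinates, reducing the dimension, and searching. We also borrow its
device of pinning a low-influence coordinate by averaging, its use of $n$ queries per
gradient estimate, and its idea of proving Theorem~\ref{thm:samples} by running the query
learner on a proxy for the labels. Dimension reduction through gradients was developed
earlier in Gaussian space~\cite{DMN21,DKKTZ21,DKKTZ24,TV26}, in each case through the top
eigenspace of a second-moment matrix. Our gradient estimator is a Boolean version of the
query estimator in~\cite{DKKTZ24}.

\paragraph{Sources of the Techniques.}
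Locating the solution of a penalized problem in a known span is the idea behind
representer theorems~\cite{KW71,SHS01}. The Gaussian integration by parts above is Stein's
lemma~\cite{Stein81}, and averaged gradients are a classical way to recover a hidden
direction~\cite{HS89}. Stationary points of a sigmoid loss were used in~\cite{DKTZ20} to
obtain error $O(\OPT)+\eps$ under continuous marginals. Lemma~\ref{lem:sampling} uses
Maurey's empirical method~\cite{Pisier81}. Lemma~\ref{lem:soft} contains an
anti-concentration bound of Kolmogorov--Rogozin type~\cite{Rogozin61}; deriving such
bounds from influences is also a known technique (see, e.g.,~\cite{Gre26}).
Our contribution is Theorem~\ref{thm:structure}, where the capped penalty and the
second-order condition in the threshold replace the structural analysis of~\cite{DMNN26}.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm, $e_i$ for the standard basis vectors, and
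$w_T$ for the restriction of $w$ to $T\subseteq[n]$. Expectations of functions on $\bn$
are over a uniform point $\bx$, and we often omit the argument. All implicit constants are
universal. Throughout, $\delta\le1/2$ is the reciprocal of a positive integer and
$\rho:=1-2\delta^2$.

\subsection{Fourier Analysis on the Hypercube}

Let $x^{i\to b}$ be $x$ with coordinate $i$ set to $b$, and let $x^{\oplus i}$ be $x$ with
coordinate $i$ flipped. For $G:\bn\to\R$, define
\[
  \D_iG(x):=\frac{G(x^{i\to1})-G(x^{i\to-1})}2=x_i\,\frac{G(x)-G(x^{\oplus i})}2\,,
  \qquad \nabla G:=(\D_1G,\dots,\D_nG)\,.
\]
The function $\D_iG$ does not depend on $x_i$. Averaging over $\bx_i$ first shows that
\begin{equation}\label{eq:parts}
  \E[\bx_i\,G\,K]=\E[\D_iG\cdot K]\qquad\text{whenever $K$ does not depend on $x_i$.}
\end{equation}
The coordinates of $\bx$ are orthonormal, so Bessel's inequality gives
\begin{equation}\label{eq:bessel}
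  \sum_i\E[\D_iG]^2=\sum_i\E[\bx_iG]^2\le\E[G^2]\,.
\end{equation}
Write $\by\sim N_\rho(x)$ if $\by$ is obtained from $x$ by flipping each coordinate
independently with probability $(1-\rho)/2=\delta^2$. The noise operator is
$T_\rho f(x):=\E_{\by\sim N_\rho(x)}[f(\by)]$.

\subsection{Halfspaces and Sigmoids}

Smoothing the target barely changes its correlation with a halfspace. This is Peres'
theorem~\cite{Peres04}; we recall the standard proof~\cite[Section~5.5]{OD14}.

\begin{proposition}[Peres]\label{prop:peres}
If $f:\bn\to[-1,1]$ and $h\in\calH_n$, then
$|\corr_{T_\rho f}(h)-\corr_f(h)|\le2\delta$.
\end{proposition}

\begin{proof}
With $\by\sim N_\rho(\bx)$, the difference is $\E[f(\by)(h(\bx)-h(\by))]$, so it suffices
to show $\Pr[h(\bx)\ne h(\by)]\le\delta$. Let $k:=\delta^{-2}$. Draw $\bz\in\bn$,
$\bsigma\in\bits^k$, and a map $\bpi:[n]\to[k]$ uniformly and independently. We may
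generate $(\bx,\by)$ by setting $\bx_i:=\bz_i\bsigma_{\bpi(i)}$ and then flipping one
random coordinate of $\bsigma$ to get $\by$. For fixed $\bz$ and $\bpi$, the value $h(\bx)$
is a halfspace $h'$ in $\bsigma$. No $\D_jh'$ changes sign, so the flip changes $h'$ with
probability $\frac1k\sum_j|\E[\D_jh']|$. By Cauchy--Schwarz and \eqref{eq:bessel}, this is
at most $k^{-1/2}=\delta$.
\end{proof}

Let $\psi:=\tanh$. Since $\psi'=1-\psi^2\in(0,1]$, each derivative of $\psi$ is a
polynomial in $\psi$ and hence bounded. Also $|(\ln\psi')'|=2|\psi|\le2$. Therefore
\begin{equation}\label{eq:tanh}
  |\sign(t)-\psi(t)|=1-|\psi(t)|\le\psi'(t)\,,\qquad
  \psi'(t+s)\ge e^{-2}\psi'(t)\quad\text{for }|s|\le1\,.
\end{equation}
We measure the size of a weight vector by
\[
  R(w):=\sum_i\min\{w_i^2,1\}\,.
\]

\begin{lemma}[Approximation by a sigmoid]\label{lem:soft}
For every $h\in\calH_n$, there are $w\in\R^n$ and $\theta\in\R$ with $R(w)\le\delta^{-2}$
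and $\E|h(\bx)-\psi(w\cdot\bx-\theta)|\le15\delta$.
\end{lemma}

\begin{proof}
Consider any $\ell(x)=w\cdot x-\theta$ with $w\ne0$. Put $G:=\psi(\ell)$ and
$r_i:=\min\{|w_i|,1\}$. The number $2\sign(w_i)\D_iG(x)$ is the integral of $\psi'$ over an
interval of length $2|w_i|$ that has $\ell(x)$ as an endpoint. Keeping only the part within
distance $r_i$ of $\ell(x)$, and using \eqref{eq:tanh} and $2e^2<15$, we get
\[
  \sign(w_i)\,\D_iG(x)\ge r_i\,\psi'(\ell(x))/15\,.
\]
Take expectations, square, and sum over $i$. By \eqref{eq:bessel}, this gives
$R(w)\E[\psi'(\ell)]^2\le15^2$, and so
\[
  \E|\sign(\ell)-\psi(\ell)|\le\E[\psi'(\ell)]\le15/\sqrt{R(w)}\,.
\]

Now write $h=\sign(\ell)$, lowering $\theta$ slightly so that $\ell$ has no zero on $\bn$.
If $R(tw)=\delta^{-2}$ for some $t>0$, then $(tw,t\theta)$ works by the last display.
Otherwise $R(tw)<\delta^{-2}$ for all $t>0$, by continuity. Since $\psi(t\ell)\to h$
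pointwise as $t\to\infty$, any large $t$ then works.
\end{proof}

\subsection{Search over Halfspaces in Fixed Dimension}

\begin{proposition}[Empirical risk minimization]\label{prop:erm}
Given $N=O(d/\delta^2)$ independent examples from a distribution on $\R^d\times\bits$, one
can find in time $N^{O(d)}$ an affine halfspace on $\R^d$ whose error, with probability at
least $9/10$, is within $\delta$ of that of the best one.
\end{proposition}

\begin{proof}
Affine halfspaces on $\R^d$ have VC dimension $d+1$, so by the VC bound any one that makes
the fewest mistakes on the sample will do~\cite[Theorems~6.8 and~9.3]{SB14}.
To find one, let $z_1,\dots,z_N$ be the sample points. If a halfspace labels them with
$\sigma\in\bits^N$, then shifting and rescaling it shows that the polyhedron
$\{(w,\theta):\sigma_j(w\cdot z_j-\theta)\ge1\text{ for all }j\}$ is nonempty. A minimal
face of this polyhedron is the full solution set of at most $d+1$ of the equations
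$w\cdot z_j-\theta=\pm1$~\cite[Theorem~8.4]{Sch86}. So we take one solution of each
consistent system of this form, of which there are $N^{O(d)}$, and keep the best.
\end{proof}

\section{Sampling Gradients on the Boolean Hypercube}

Fix $f:\bn\to[-1,1]$ and let $F:=T_\rho f$. A \emph{gradient sample} is a pair $(\bx,\bV)$
obtained with $n$ queries as follows. Draw a uniform $\bx$, draw
$\by^{(1)},\dots,\by^{(n)}\sim N_\rho(\bx)$ independently, and set
\[
  \bV:=\frac{\rho}{1-\rho^2}\cdot\frac1n\sum_{k=1}^n f(\by^{(k)})\,(\by^{(k)}-\rho\bx)\,.
\]

\begin{lemma}\label{lem:estimator}
A gradient sample satisfies $\E[\bV\mid\bx]=\nabla F(\bx)$ and $\E\|\bV\|^2\le\delta^{-2}$.
\end{lemma}

\begin{proof}
Condition on $\bx=x$, and let $\by\sim N_\rho(x)$ and $\bxi:=\by-\rho x$. The $\bxi_i$ are
independent, with mean $0$ and variance $1-\rho^2$. Write $f(y)=A(y)+y_i\D_if(y)$, where
$A$ does not depend on $y_i$. Then
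\[
  \D_iF(x)=\rho\E[\D_if(\by)]\qquad\text{and}\qquad
  \E[f(\by)\bxi_i]=(1-\rho^2)\E[\D_if(\by)]\,,
\]
which proves the first claim. Let $B:=\rho^2/(1-\rho^2)$. Bessel's inequality for the
orthonormal variables $\bxi_i/\sqrt{1-\rho^2}$ gives $\|\nabla F(x)\|^2\le B$. Each of the
$n$ coordinates of $\bV$ has conditional variance at most $B/n$. Hence
$\E\|\bV\|^2\le2B\le2/(1-\rho)=\delta^{-2}$.
\end{proof}

Draw $m:=900\,\delta^{-14}$ independent gradient samples $(\bx^{(j)},\bV^{(j)})$. Give
coordinate $i$ the score $\bs_i:=\frac1m\sum_j|\bV^{(j)}_i|$, and let the \emph{head} $H$
consist of the $\min\{m,n\}$ coordinates of highest score, with ties broken arbitrarily.

\begin{lemma}\label{lem:sampling}
Fix $\varphi:\bn\to[0,1]$. With probability at least $9/10$, we have
$\E|\D_iF|\le\delta^6$ for all $i\notin H$, and the span of $\bV^{(1)},\dots,\bV^{(m)}$
contains a vector within distance $\delta^6$ of $\E[\varphi\nabla F]$.
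\end{lemma}

\begin{proof}
Let $\bv:=\frac1m\sum_j\varphi(\bx^{(j)})\bV^{(j)}$. By Lemma~\ref{lem:estimator} and
Jensen's inequality, $\E\bv=\E[\varphi\nabla F]$ and $\E\bs_i\ge\E|\D_iF|$. Each of $\bv$
and $\bs$ is an average of $m$ i.i.d.\ vectors with mean squared norm at most
$\delta^{-2}$. So each of the three terms in
\[
  \|\bv-\E\bv\|+\|\bs-\E\bs\|+\|\bs\|/\sqrt m
\]
has expectation at most $\delta^{-1}/\sqrt m=\delta^6/30$. By Markov's inequality, their
sum is at most $\delta^6$ with probability at least $9/10$. In that case $\bv$ is the
required vector. If $i\notin H$, then $m$ coordinates have score at least $\bs_i$, so
$\bs_i\le\|\bs\|/\sqrt m$ and
$\E|\D_iF|\le\E\bs_i\le\|\bs\|/\sqrt m+\|\bs-\E\bs\|\le\delta^6$.
\end{proof}

\section{Proper Agnostic Learning with Queries}

\subsection{One Averaged Gradient Suffices}

The next theorem supplies the function $\varphi$ for Lemma~\ref{lem:sampling}. The order of
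quantifiers matters: $\varphi$ is chosen before $H$ and $v$.

\begin{theorem}\label{thm:structure}
There is a universal constant $C_0$ such that, for every $F:\bn\to[-1,1]$ and every
$\delta$, some function $\varphi:\bn\to[0,1]$ has the following property. If
$H\subseteq[n]$ and $v\in\R^n$ satisfy
\[
  \E|\D_iF|\le\delta^6\quad\text{for all }i\notin H
  \qquad\text{and}\qquad
  \|v-\E[\varphi\nabla F]\|\le\delta^4\,,
\]
then some halfspace $g$ with normal in $\spn(\{v\}\cup\{e_i:i\in H\})$ satisfies
\[
  \corr_F(g)\ge\max_{h\in\calH_n}\corr_F(h)-C_0\delta\,.
\]
\end{theorem}

\begin{proof}
Let $c^*:=\max_{h\in\calH_n}\corr_F(h)$ and $\lambda:=\delta^3$, and define
\[
  J(w,\theta):=\E[F(\bx)\,\psi(w\cdot\bx-\theta)]-\lambda R(w)\,.
\]
Lemma~\ref{lem:soft}, applied to an optimal halfspace, gives a point
$(w^\circ,\theta^\circ)$ at which $J\ge c^*-16\delta$. Choose $W\ge1$ with
$w^\circ\in[-W,W]^n$. With $\psi(\pm\infty):=\pm1$, the function $J$ is continuous on the
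compact set $[-W,W]^n\times[-\infty,\infty]$. Let $(w,\theta)$ be a maximizer on this set,
and put $\ell(x):=w\cdot x-\theta$ and $G:=\psi(\ell)$. Comparing with
$(w^\circ,\theta^\circ)$ and with $J(0,0)=0$ gives
\begin{equation}\label{eq:maximizer}
  \E[FG]\ge c^*-16\delta\qquad\text{and}\qquad R(w)\le1/\lambda\,.
\end{equation}
If $\theta$ is infinite, then $G$ is a constant halfspace, and we take $\varphi:=0$ and
$g:=G$ with normal $0$. So assume that $\theta$ is finite, and set
\[
  \varphi:=\psi'(\ell)\,,\qquad a:=\E[\varphi\nabla F]\,.
\]
Let $H$ and $v$ be as in the statement, and let $T:=[n]\setminus H$ be the tail.

\medskip\noindent\textbf{Step 1: The tail weights are small.}
Fix $i\in T$ and let $r_i:=\min\{|w_i|,1\}$. The two points $(w-w_ie_i,\theta\mp w_i)$ are
feasible, and each lowers the penalty by $\lambda r_i^2$. Their sigmoids are
$G(x^{i\to\pm1})$, whose average is $G-x_i\D_iG$. Neither point beats $(w,\theta)$, so
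averaging the two comparisons and using \eqref{eq:parts} gives
\[
  \lambda r_i^2\le\E[\bx_iF\,\D_iG]=\E[\D_iF\cdot\D_iG]\le\delta^6r_i\,.
\]
Here $|\D_iG|\le r_i$ because $\psi$ is $1$-Lipschitz and bounded by $1$. Thus
$r_i\le\delta^6/\lambda=\lambda<1$, so $r_i=|w_i|$. Together with \eqref{eq:maximizer},
this shows
\begin{equation}\label{eq:small}
  |w_i|\le\lambda\quad\text{for }i\in T\,,\qquad \|w_T\|\le\lambda^{-1/2}\,.
\end{equation}

\medskip\noindent\textbf{Step 2: The optimality conditions.}
For $i\in T$, the weight $w_i$ lies in $(-1,1)$, where its penalty is $\lambda w_i^2$ and
the constraint $|w_i|\le W$ is slack. So $\partial J/\partial w_i=0$ at the maximizer. We
also have $\E[F\psi''(\ell)]=\partial^2J/\partial\theta^2\le0$ there. Hence
\begin{equation}\label{eq:optimality}
  \E[\bx_iF\psi'(\ell)]=2\lambda w_i\quad\text{for }i\in T\,,\qquad
  \kappa:=2\lambda-\E[F\psi''(\ell)]\ge2\lambda\,.
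\end{equation}

\medskip\noindent\textbf{Step 3: The tail is nearly an averaged gradient.}
Fix $i\in T$. In $a_i=\E[\psi'(\ell)\D_iF]$, write
$\D_iF(x)=x_i(F(x)-F(x^{\oplus i}))/2$ and substitute $x\mapsto x^{\oplus i}$ in the second
term. Since $\ell(x^{\oplus i})=\ell(x)-2w_ix_i$, Taylor's theorem gives
\begin{align*}
  a_i&=\E\Bigl[\bx_iF\cdot\frac{\psi'(\ell)+\psi'(\ell-2w_i\bx_i)}2\Bigr]\\
     &=\E[\bx_iF\psi'(\ell)]-w_i\E[F\psi''(\ell)]
       +w_i^2\E[\bx_iF\psi'''(\ell)]+O(|w_i|^3)\,.
\end{align*}
By \eqref{eq:optimality}, the first two terms sum to $\kappa w_i$. The numbers
$b_i:=\E[\bx_iF\psi'''(\ell)]$ satisfy $\|b\|=O(1)$, by \eqref{eq:bessel}. So
\eqref{eq:small} yields
\begin{equation}\label{eq:aligned}
  \|a_T-\kappa w_T\|\le\lambda^2\|b\|+O(\lambda^2\|w_T\|)=O(\lambda^{3/2})=O(\delta^4)\,.
\end{equation}

\medskip\noindent\textbf{Step 4: Rounding to a halfspace.}
Define $u\in\R^n$ by $u_H:=w_H$ and $u_T:=v_T/\kappa$. It differs from $v/\kappa$ only on
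$H$, so it lies in the required span. By \eqref{eq:aligned} and $\kappa\ge2\delta^3$,
\[
  \|u-w\|\le\frac{\|v-a\|+\|a_T-\kappa w_T\|}{\kappa}=O(\delta)\,.
\]
Since $\psi$ is $1$-Lipschitz and $\E|(u-w)\cdot\bx|\le\|u-w\|$, it follows from
\eqref{eq:maximizer} that
\[
  \E[F(\bx)\,\psi(u\cdot\bx-\theta)]\ge c^*-O(\delta)\,.
\]
Finally, $\psi(s)=\E[\sign(s-\bt)]$ when $\bt$ has distribution function $(1+\psi)/2$.
So for some $t\in\R$, the halfspace $g(x):=\sign(u\cdot x-\theta-t)$ has
$\corr_F(g)\ge c^*-O(\delta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Inputs.} Query access to $f:\bn\to[-1,1]$, and $\eps\in(0,1/2)$.

\smallskip
\textbf{Parameters.} $\delta:=1/\lceil(C_0+3)/\eps\rceil$, \ $\rho:=1-2\delta^2$, \
$m:=900\,\delta^{-14}$.

\smallskip
\textbf{Algorithm.}
\begin{enumerate}
\item Draw $m$ gradient samples, obtaining vectors $\bV^{(1)},\dots,\bV^{(m)}$.
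\item Let $H$ be the $\min\{m,n\}$ coordinates $i$ with the largest
      $\sum_j|\bV^{(j)}_i|$, and let
      \[\Phi(x):=\bigl(x_H,\ \bV^{(1)}\cdot x,\ \dots,\ \bV^{(m)}\cdot x\bigr)\,.\]
\item Apply Proposition~\ref{prop:erm} to fresh examples, each consisting of $\Phi(\bx)$
      for a uniform $\bx$ and a random sign with mean $f(\bx)$. Output the resulting
      halfspace composed with $\Phi$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Composing affine halfspaces with $\Phi$ gives exactly the halfspaces on $\bn$ with normal in
\[
  E:=\spn\bigl(\{\bV^{(1)},\dots,\bV^{(m)}\}\cup\{e_i:i\in H\}\bigr)\,.
\]
In particular, the learner is proper. The error of such a halfspace $h$ on the examples in
Step~3 of the algorithm is $\err_f(h)$.

Let $\varphi$ be the function that Theorem~\ref{thm:structure} provides for $F=T_\rho f$.
It does not depend on the algorithm's randomness, so Lemma~\ref{lem:sampling} applies to
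it. With probability at least $9/10$, the head $H$ and some $v\in E$ therefore satisfy the
hypotheses of Theorem~\ref{thm:structure}, and some halfspace with normal in $E$ has
correlation with $F$ within $C_0\delta$ of the maximum. By Proposition~\ref{prop:peres},
its correlation with $f$ is within $(C_0+4)\delta$ of the maximum. Conditioned on any
$\Phi$, the search fails with probability at most $1/10$. Hence, with probability at least
$4/5$, the output $g$ satisfies
\[
  \err_f(g)\le\OPT_f+\frac{(C_0+4)\delta}2+\delta\le\OPT_f+\eps\,.
\]

It remains to count. We have $\delta=\Theta(\eps)$ and $m=O(\eps^{-14})$. The first two
steps make $mn$ queries and take $O(mn^2)$ time. The map $\Phi$ has at most $2m$
coordinates, so the last step makes $N=O(m/\delta^2)=O(\eps^{-16})$ queries. It takes
$O(Nmn)=O(n\eps^{-30})$ time to compute the features and the output normal, and
$N^{O(m)}=2^{O(\eps^{-14}\log(1/\eps))}$ time to search.
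\end{proof}

\section{Proper Agnostic Learning with Samples}

As in~\cite{DMNN26}, we run the query learner on an explicit function that has almost the
same correlation as the labels with every halfspace. That function is built there by
boosting. By Proposition~\ref{prop:peres}, an approximation to the smoothed labels already
serves, and the low-degree algorithm~\cite{LMN93} finds one. Smoothing followed by
truncation also underlies the polynomial approximations of~\cite{FKV17,PSW26}.

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
Let $f(x)$ be the mean label at $x$, so that a halfspace $h$ has error $\err_f(h)$ under
$\calD$. Set $\delta:=1/\lceil14/\eps\rceil$ and
$k:=\lceil\delta^{-2}\ln(1/\delta)\rceil$, and let $M\le2n^k$ be the number of sets
$S\subseteq[n]$ with $|S|\le k$. Write $\chi_S(x):=\prod_{i\in S}x_i$ and
$\widehat f(S):=\E[f\chi_S]$, so that $T_\rho f=\sum_S\rho^{|S|}\widehat f(S)\chi_S$.

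Draw $M/\delta^2$ examples, and let $c_S$ be the empirical mean of the label times
$\chi_S$. It has expectation $\widehat f(S)$ and variance at most $\delta^2/M$. Let $q$ be
the polynomial $\sum_{|S|\le k}\rho^{|S|}c_S\chi_S$, clipped to $[-1,1]$. Clipping does not
increase the distance to $T_\rho f$, so by Parseval's identity the expected squared $L^2$
distance from $q$ to $T_\rho f$ is at most $\delta^2+\rho^{2k}\le2\delta^2$. By Markov's
inequality, the distance is at most $5\delta$ with probability at least $9/10$. In that
case Proposition~\ref{prop:peres} gives
\[
  |\corr_q(h)-\corr_f(h)|\le7\delta\qquad\text{for all }h\in\calH_n\,.
\]

Now apply Theorem~\ref{thm:main} to $q$ with accuracy $\eps/2$. With overall probability at
least $7/10$, its output satisfies $\err_f(g)\le\OPT_f+\eps/2+7\delta\le\OPT_f+\eps$.
Constructing $q$ and answering all queries to it takes $\poly(M,n,1/\eps)$ time and no
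further examples. Since $k=O(\eps^{-2}\log(1/\eps))$, the stated bounds follow.
\end{proof}

\end{document}
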